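# A short proof of the almost quadratic lower bound for syntactically multilinear circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Kumar and Volk proved that an explicit multilinear polynomial in $n$ variables requires syntactically multilinear circuits of size $\Omega(n^2/\log^2 n)$. They combined a theorem on unbalancing set families with a reduction due to Raz, Shpilka and Yehudayoff. We give new, short proofs of both parts. The unbalancing theorem follows, for all even $n$ at once, from a descent on the degree of a real polynomial, with no primes, finite fields or probability. The reduction follows from one counting argument in the given circuit, with no Baur–Strassen theorem. The proof is self-contained.

## 1. Introduction

### Definitions and statements

An *arithmetic circuit* over a field $\mathbb F$ in the variables $X=\{x_1,\dots,x_n\}$ is a directed acyclic graph whose vertices are called gates. Each gate is either an input, labelled by a variable or a field element, or the sum or product of two children. The *size* is the number of gates. Let $X_v$ be the set of variables that have a directed path to the gate $v$. The circuit is *syntactically multilinear* if $X_u\cap X_w=\emptyset$ whenever $u,w$ are the two children of a product gate.

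Throughout, $n$ is even and $X$ is identified with $[n]$. A *half* is a set $Y\subseteq X$ of size $n/2$. The *imbalance* of $S\subseteq X$ under a half $Y$ is

$$d_Y(S)=\bigl|\,|S\cap Y|-|S|/2\,\bigr|.$$

Note that $d_Y(S)=d_Y(X\setminus S)$.

For a multilinear polynomial $f$, let $M_Y(f)$ be the matrix with rows indexed by the multilinear monomials in $Y$ and columns by those in $X\setminus Y$. Its $(\mu,\nu)$ entry is the coefficient of $\mu\nu$ in $f$. We say that $f$ has *full rank* if $M_Y(f)$ has rank $2^{n/2}$ for every half $Y$.

We prove the following three results of Alon, Kumar and Volk [AKV20].

**Theorem 1.** *Let $n$ be even and sufficiently large. Over any field, every syntactically multilinear circuit computing a full-rank polynomial in $n$ variables has size greater than $n^2/(32\lceil\log_2 n\rceil^2)$.*

**Corollary 2 (the main theorem of [AKV20]).** *There is an explicit family of multilinear polynomials $f_N$ in $N$ variables that, over every field, requires syntactically multilinear circuits of size $\Omega(N^2/\log^2N)$.*

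**Theorem 3 (unbalancing).** *Let $n$ be even and let $\tau\ge1$ be an integer. Let $S_1,\dots,S_m\subseteq[n]$ satisfy $2\tau\le|S_j|\le n-2\tau$. If $m\le n/(8\tau)$, then some half $Y$ has $d_Y(S_j)\ge\tau$ for all $j$.*

### Previous work

The known proof has two parts.

**The reduction.** Raz, Shpilka and Yehudayoff [RSY08] proved the bound $\Omega(n^{4/3}/\log^2n)$ using Raz's rank method [Raz09]. They first prove a syntactically multilinear Baur–Strassen theorem. It gives a new circuit computing all $n$ partial derivatives, in which $x_i$ has no path to the $i$-th output. They then decompose each derivative, bound its rank, and double count gates over the $n$ outputs. This reduction is imported by [AKV20].

**Unbalancing.** Theorem 3 is the lower bound for a generalization of Galvin's problem. It is proved in [AKV20] for large $n$, with $10^{-5}$ in place of $1/8$. That proof uses a lemma of Hegedűs [Heg10] on polynomials over $\mathbb F_p$, the Baker–Harman–Pintz theorem on prime gaps, and a multi-stage random construction.

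Hegedűs proved his lemma with Gröbner bases, and Srinivasan and Alon later gave elementary proofs (see [Alo20, §4]). Hrubeš, Natarajan Ramamoorthy, Rao and Yehudayoff [HRRY19] simplified the method. They showed that exactly balancing every half requires $n/2$ sets when $n$ is twice a prime, and $n/2-o(n)$ sets in general. Their argument for $n=2p$ extends directly to every $\tau$. The simplest earlier proof of Corollary 2 that I know combines this argument, Bertrand's postulate, and the reduction of [RSY08].

**Recent developments.** Volk [Vol26] obtained the same bound for a polynomial in VP, using [RSY08, AKV20] as a black box. Raz [Raz26] reports that in November 2026 Anthropic and OpenAI presented superpolynomial lower bounds for general arithmetic circuits. I know these works only through his account, in which OpenAI's method rests on a new existence theorem for points in Strassen's asymptotic spectrum of tensors. They give far stronger bounds for particular polynomials, and nothing from them is used here. Theorem 1 concerns all full-rank polynomials, some of which have syntactically multilinear circuits of size $O(n^3)$ over a suitable field [RY08].

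### What is new

Both parts of the proof are replaced.

1. **Unbalancing by descent (Section 2).** Suppose every half nearly balances some $S_j$. Take a nonzero real polynomial of least degree that vanishes on all Boolean points nearly balancing some $S_j$. We divide it by $\sum z_i-n/2$ and show that the quotient still vanishes on these points. This replaces Hegedűs's lemma and its variants, the choice of a prime, and the passage from special $n$ to general $n$.

2. **A direct decomposition (Section 3).** We decompose $f$ itself by sorting the parse trees of the given circuit. This replaces the multilinear Baur–Strassen theorem and the analysis of the derivatives.

The other ingredients are known, and are reproved below.

- The product of linear forms that starts the descent is as in [ABCO88, Heg10, AKV20].
- Lemma 4 is a form of the classical fact that inclusion matrices have full rank [Got66], with its usual proof [Sta13, Ch. 4]. Division by $\sum z_i-n/2$ is standard in analysis on the slice (see [FM19]).
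- Parse trees go back to [JS82]. Classifying gates by $|X_v|$ and averaging over a variable adapt ideas of [RSY08].
- The rank estimates and the explicit polynomial in Section 4 are those of [RSY08, AKV20].

The contribution is the proof. The order of the circuit bound is unchanged, and for exact balancing the constant of [HRRY19] is better than ours.

## 2. Unbalancing by descent

The *weight* of $z\in\{0,1\}^N$ is $|z|=\sum_i z_i$. Write $z^A=\prod_{i\in A}z_i$. The polynomial $\sum_A q_Az^A$ takes the value $\sum_{A\subseteq B}q_A$ at the indicator vector of $B$. These equations are triangular with ones on the diagonal, which gives the following.

> **Interpolation.** Every real function on the points of weight at most $r$ agrees there with exactly one multilinear polynomial of degree at most $r$.

In particular, every real function on $\{0,1\}^N$ is a unique multilinear polynomial, and this defines its *degree*. Functions are multiplied pointwise, that is, using $z_i^2=z_i$. Neither this reduction nor fixing coordinates can increase the degree.

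**Lemma 4.** *Let $Q$ be a nonzero real function on $\{0,1\}^N$ of degree $r<N/2$, and let $c\in\mathbb R$. Then $(|z|-c)\,Q$ is nonzero and has degree exactly $r+1$.*

*Proof.* The degree is at most $r+1$. Let $A$ range over the sets of size $r$, and let $q_A$ be the coefficient of $z^A$ in $Q$. For $|B|=r+1$, the coefficient of $z^B$ in $(|z|-c)Q$ is $\sum_{A\subset B}q_A$. We have

$$\sum_{|B|=r+1}\Bigl(\sum_{A\subset B}q_A\Bigr)^2=\sum_{|C|=r-1}\Bigl(\sum_{A\supset C}q_A\Bigr)^2+(N-2r)\sum_Aq_A^2 .$$

Indeed, on each side $q_A^2$ has coefficient $N-r$. On each side, a cross term $q_Aq_{A'}$ has coefficient $2$ if $|A\cap A'|=r-1$, and $0$ otherwise. The right side is positive, so some $z^B$ has a nonzero coefficient. ∎

**Proof of Theorem 3.** Replacing sets by their complements, we may assume $2\tau\le|S_j|\le n/2$ for all $j$. Write $z(S)=\sum_{i\in S}z_i$, and let

$$W=\bigl\{z\in\{0,1\}^n:\ \bigl|z(S_j)-|S_j|/2\bigr|<\tau\ \text{ for some } j\bigr\}.$$

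Suppose the theorem fails. Then $W$ contains every point of weight $n/2$.

*A function vanishing on $W$.* Consider $\prod_j\prod_t\,(z(S_j)-t)$, where for each $j$ the index $t$ ranges over the at most $2\tau$ integers with $\bigl|t-|S_j|/2\bigr|<\tau$. This function vanishes on $W$ and has degree at most $2\tau m\le n/4$. It is nonzero at the origin, because $|S_j|\ge2\tau$ makes every $t$ positive.

Let $P$ be a nonzero function on $\{0,1\}^n$ of least degree that vanishes on $W$. Then $\deg P\le n/4$.

*Division.* Put $L=|z|-n/2$. By interpolation, there is a $Q$ of degree less than $n/2$ that equals $P/L$ at all points of weight less than $n/2$. The function $P-LQ$ vanishes at these points. It also vanishes at the points of weight $n/2$, where $P=L=0$. Its degree is at most $n/2$, so uniqueness of interpolation gives

$$P=LQ\quad\text{on all of }\{0,1\}^n.$$

Hence $Q\ne0$, and Lemma 4 gives $\deg Q=\deg P-1<n/4$.

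*The quotient vanishes on $W$.* Let $y\in W$, and let $j$ witness this. Fix the coordinates in $S_j$ to their values in $y$, and leave the others free. This gives a subcube through $y$, of dimension $N\ge n/2$, that lies entirely in $W$.

On this subcube, $LQ=P=0$, and $L$ is the sum of the free coordinates minus a constant. Since $\deg Q<n/4\le N/2$, Lemma 4 forces $Q$ to be zero on the subcube. In particular, $Q(y)=0$.

So $Q$ is nonzero, vanishes on $W$, and has smaller degree than $P$. This is a contradiction. ∎

## 3. Decomposing a circuit

**Lemma 5.** *Let $f$ be computed by a syntactically multilinear circuit of size $s$, and let $1\le k<n/2$ be an integer. Then there are a variable $x$, an integer $m\le 2ks/n$, and sets $S_1,\dots,S_m\subseteq X$ with $k<|S_j|<n-k$, such that*

$$f=\sum_{j=1}^m g_jh_j+a+b. \tag{1}$$

*Here all polynomials are multilinear, $g_j\in\mathbb F[S_j]$, $h_j\in\mathbb F[X\setminus S_j]$, $a\in\mathbb F[X\setminus\{x\}]$, and $\deg b\le 3k$.*

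*Proof.* Call a gate $v$ *small* if $|X_v|\le k$, *large* if $|X_v|\ge n-k$, and *medium* otherwise. Inputs are small. The *short side* of a small gate $v$ is $X_v$, and that of a large gate $v$ is $X\setminus X_v$. A short side has at most $k$ elements.

**Choosing $x$.** A *family* consists of a non-input gate and its two children. A variable *marks* a medium gate $u$ if it lies in the short side of a non-medium gate that shares a family with $u$.

There are at most $s$ families. Each contains at most two pairs consisting of a medium gate and a non-medium gate, and each such pair produces at most $k$ marks. So some variable $x$ marks at most $2ks/n$ gates. Call these gates $v_1,\dots,v_m$, and put $S_j=X_{v_j}$.

**Parse trees.** Unfold the circuit into a formula rooted at the gate computing $f$. A *parse tree* is obtained by starting at the root and keeping one child of each sum node reached and both children of each product node reached. Its nodes are copies of gates, and its *value* is the product of its leaf labels. By distributivity, $f$ is the sum of the values of all parse trees. We use one observation.

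> $(*)$ If neither of two nodes $u,w$ of a parse tree lies in the subtree of the other, then $X_u\cap X_w=\emptyset$.

This holds because $u$ and $w$ descend from different children of a product node. It follows that a parse tree contains each variable at most once. Since the circuit is acyclic, it also contains each medium gate at most once.

We sort the parse trees into three kinds.

**Trees containing some $v_j$.** Let class $j$ consist of the trees that contain $v_j$ but none of $v_1,\dots,v_{j-1}$. Cut each such tree into its subtree at $v_j$ and the remaining upper part. Any of these subtrees can be joined to any of these upper parts, and the result is again in class $j$. So the values in class $j$ sum to a product $g_jh_j$, where $g_j$ sums over the subtrees and $h_j$ over the upper parts. The subtrees use only variables in $S_j$. By $(*)$, the upper parts use only variables outside $S_j$.

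**Trees containing no $v_j$ and no leaf $x$.** Their values sum to a polynomial $a$ that does not involve $x$.

**Trees containing no $v_j$ but containing a leaf $x$.** Let $b$ be the sum of their values, and let $T$ be one of them.

We claim that $T$ has no medium node. Otherwise, let $u$ be a medium node nearest to the leaf $x$ in $T$. Let $w$ be the next node on the path from $u$ to that leaf. No node after $u$ on this path is medium. There are three cases.

- *The path goes down to a child $w$.* Then $x\in X_w\subseteq X_u$. So $w$ is small, and $x$ is in its short side.
- *The path goes up to $w$ and continues up.* Then $X_w\supseteq X_u$, so $w$ is large. By $(*)$ we have $x\notin X_w$, so $x$ is in the short side of $w$.
- *The path goes up to $w$ and then down to the sibling $u'$ of $u$.* Then $x\in X_{u'}\subseteq X\setminus X_u$. So $u'$ is small, and $x$ is in its short side.

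In each case $x$ marks $u$. Thus $u$ is one of the $v_j$, a contradiction. This proves the claim.

If the root of $T$ is small, then $T$ contains at most $k$ variables. Otherwise, take a lowest large node $v$ of $T$. Its children in $T$ are small, so its subtree contains at most $2k$ variables. By $(*)$, all other variables of $T$ lie in $X\setminus X_v$, which has at most $k$ elements. Hence $\deg b\le3k$. ∎

## 4. The lower bound

For a half $Y$, let $\operatorname{rk}_Y(f)$ be the rank of $M_Y(f)$. Equivalently, it is the least number of products $\alpha\beta$ that sum to $f$, with $\alpha\in\mathbb F[Y]$ and $\beta\in\mathbb F[X\setminus Y]$ multilinear. So $\operatorname{rk}_Y$ is subadditive, is submultiplicative on polynomials in disjoint sets of variables, and is at most the number of monomials. Counting nonzero rows and columns shows that every multilinear $g\in\mathbb F[S]$ satisfies

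$$\operatorname{rk}_Y(g)\le2^{\min(|S\cap Y|,\,|S\setminus Y|)}=2^{|S|/2-d_Y(S)}. \tag{2}$$

**Proof of Theorem 1.** Put $\tau=\lceil\log_2n\rceil$. Suppose $f$ has a syntactically multilinear circuit of size $s\le n^2/(32\tau^2)$. Lemma 5 with $k=2\tau$ gives a decomposition (1) with

$$m\le 4\tau s/n\le n/(8\tau).$$

By Theorem 3, some half $Y$ has $d_Y(S_j)=d_Y(X\setminus S_j)\ge\tau$ for all $j$. By (2),

$$\operatorname{rk}_Y(g_jh_j)\le2^{n/2-2\tau}\le 2^{n/2}/n^2
\qquad\text{and}\qquad
\operatorname{rk}_Y(a)\le2^{n/2-1}.$$

The polynomial $b$ has at most $(n+1)^{6\tau}=2^{O(\log^2n)}$ monomials. Since $m\le n$, for large $n$ we get

$$\operatorname{rk}_Y(f)\le\Bigl(\frac1n+\frac12\Bigr)2^{n/2}+2^{O(\log^2n)}<2^{n/2}.$$

So $f$ does not have full rank. ∎

**Proof of Corollary 2.** We use the same polynomial as [AKV20], which is due to [RSY08]. Let $n=2\lfloor N/4\rfloor$. For a half $B$, let $\sigma_B:B\to[n]\setminus B$ be the increasing bijection. Define

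$$f_N=\sum_{\substack{B\subseteq[n]\\|B|=n/2}}\ \prod_{i\in B}\omega_i\,\bigl(x_i+x_{\sigma_B(i)}\bigr).$$

This is a multilinear polynomial in the $2n\le N$ variables $x_1,\dots,x_n,\omega_1,\dots,\omega_n$. Each coefficient is $0$ or $1$ and is computable in polynomial time, since the $\omega$-part of a monomial determines $B$. So the family is explicit.

Regard $f_N$ as a polynomial in $X$ over the field $\mathbb K=\mathbb F(\omega_1,\dots,\omega_n)$, and fix a half $Y$. Substituting the indicator vector of $Y$ for $\omega$ leaves $\prod_{i\in Y}(x_i+x_{\sigma_Y(i)})$, whose matrix $M_Y$ is a permutation matrix. Hence $\det M_Y(f_N)$ is a nonzero polynomial in $\omega$, and $f_N$ has full rank over $\mathbb K$.

A syntactically multilinear circuit for $f_N$ over $\mathbb F$ is also one over $\mathbb K$ in the variables $X$, with the $\omega_i$ read as constants. By Theorem 1, its size is $\Omega(n^2/\log^2n)=\Omega(N^2/\log^2N)$. ∎
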